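# The Sharp Competitive Ratio for Online Load Balancing of Temporary Tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assigning jobs that come and go to machines, without ever moving them, is one of the original problems of online load balancing. We study the restricted assignment model, in which each job can run only on a subset of $n$ machines and its duration is unknown. Since the early 1990s, the optimal competitive ratio has been known to lie between $\sqrt{2n}-O(1)$ and $2\sqrt n+1$.

We close the gap in the leading term. A deterministic polynomial-time algorithm, Stair-Climbing, is $(\sqrt{2n}+O(n^{3/8}))$-competitive for arbitrary job weights, even against an offline schedule that may migrate jobs. The optimal ratio is therefore $(1+o(1))\sqrt{2n}$, with or without randomization. The same bound is tight for the outdegree needed to orient a dynamic forest without flipping edges.

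The algorithm gives each machine an integer level. Our analysis follows the conjugate partition of the levels backward in time. It shows that a machine can reach a high level only if the levels once contained an almost complete staircase.

## 1 Introduction

Many allocation systems must commit a request to a server before they know how long the request will stay. An assignment that is balanced today can become very unbalanced once some requests leave. This makes temporary tasks much harder than permanent ones: the optimal competitive ratio on $n$ machines rises from $\Theta(\log n)$ to $\Theta(\sqrt n)$.

We consider the general version of this problem, in which jobs have arbitrary weights and arbitrary sets of eligible machines. It contains the following problems.

> **Dynamic server assignment [ABK94]:** Clients open and close connections. Each connection has a bandwidth and must stay with one of the servers in its range. The goal is to minimize the peak bandwidth at any server.
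>
> **Edge orientation without flips:** Edges are inserted into and deleted from a sparse graph. Each edge is oriented when it is inserted and keeps that orientation. The goal is to minimize the maximum outdegree.

Azar, Broder, and Karlin [ABK94] proved that every deterministic algorithm has competitive ratio at least $\sqrt{2n}-O(1)$. Azar, Kalyanasundaram, Plotkin, Pruhs, and Waarts [AKP+97] then gave the Robin Hood algorithm, with ratio $2\sqrt n+1$. To our knowledge, neither leading constant has been improved since. We show that the lower bound has the correct one.

### 1.1 Setting

There are $n$ machines, and the input is a finite sequence of arrivals and departures. Job $j$ arrives with a weight $w_j>0$ and a nonempty eligible set $E_j\subseteq[n]$. The algorithm must immediately place it on a machine in $E_j$, where it stays until it departs. The load of a machine is the total weight of its active jobs. The cost of a schedule is the largest load of any machine at any time. An algorithm is $R$-competitive if its expected cost on every input is at most $R$ times the optimal offline cost $\mathrm{OPT}$.

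It is convenient to work with **normalized inputs**. Here each job has a size $p_j\le 1$, and there are two operations. An *arrival* adds a job. A *reduction* decreases the size of one job, and a job departs when its size is reduced to zero. At all times, the active jobs satisfy Hall's condition:
$$\sum_{j:\,E_j\subseteq S}p_j\le |S|\qquad\text{for all } S\subseteq[n]. \tag{H}$$
We write $\ell(v)$ for the total size of the jobs on machine $v$. We let $m\ge1$ be a known upper bound on the total size of the active jobs. By (H), we may always take $m=n$. Section 3.1 shows how to normalize any input online without loss.

### 1.2 Exposure

Suppose that a set $A$ of machines receives only jobs whose eligible machines all lie in $A$. By (H), the active jobs received in this way have total size at most $|A|$, however long the input is. This observation underlies the analysis of Robin Hood [AKP+97]. To use it for many sets at once, we measure how much of a machine's load could be placed outside $A$.

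**Definition 1 (Exposure).** For a machine $v$ and a set $A\subseteq[n]$, let $A'=A\cup\{v\}$. The exposure of $v$ with respect to $A$ is
$$x(v,A)=\min_{S\supseteq A'}\Big(|S\setminus A'|+\sum_{j\text{ on }v:\ E_j\not\subseteq S}p_j\Big).$$

By the max-flow min-cut theorem, $x(v,A)$ is the largest amount of $v$'s load that can be fractionally sent to eligible machines outside $A'$, with at most one unit sent to each. We use the following properties, proved in Appendix A.

**Lemma 1 (Properties of Exposure).** *For every machine $v$ and all sets $A\subseteq B\subseteq[n]$:*

- **(a)** $0\le x(v,A)\le\ell(v)$.
- **(b)** $x(v,B)\le x(v,A)\le x(v,B)+|B\setminus A|$.
- **(c)** *For fixed $A$, the value $x(v,A)$ can increase only when a job $j$ is placed on $v$. The increase is at most $1$, and it is zero if $E_j\subseteq A$.*
- **(d)** $\sum_{u\in A}\big(\ell(u)-x(u,A)\big)\le|A|$.

### 1.3 Stair-Climbing

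The algorithm has an integer parameter $k\ge1$. It maintains an integer **level** $h(v)\ge0$ for each machine, and we write
$$A_r=\{v: h(v)\ge r\}.$$
Each job goes to an eligible machine of lowest level. Levels fall with load and rise with exposure.

**Definition 2 (Promotion).** Machine $v$ may be promoted to a level $r>h(v)$ in either of two ways:

- by a **step**, if $r=h(v)+1$ and $x(v,A_r)\ge r$;
- by a **jump**, if $x(v,A_r)\ge r+k$.

A step has *margin* $0$ and a jump has *margin* $k$. A machine is **settled** if it cannot be promoted. A **climb** promotes one unsettled machine repeatedly until it is settled.

> **Algorithm 1: Stair-Climbing**
>
> Initially, $h(v)=0$ for every machine $v$. All ties are broken arbitrarily.
>
> 1. When job $j$ arrives, place it on a machine of minimum level in $E_j$.
> 2. When a job on machine $u$ is reduced, decrease $h(u)$ by one if now $\ell(u)<h(u)$.
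> 3. After either operation, perform climbs one at a time until every machine is settled.

A **move** is one execution of line 1, one execution of line 2, or one complete climb. A **state** is the initial configuration or the configuration after a move. Each move changes the level of at most one machine. Appendix B proves the following.

**Proposition 1 (Invariants).** *Algorithm 1 processes each operation in polynomial time. In every state, every machine $v$ satisfies:*

- **(I1)** $h(v)\le\ell(v)$;
- **(I2)** $x(v,A_{h(v)})<h(v)+1$;
- **(I3)** $x(v,A_r)<r+k+1$ *for all $r>h(v)$.*

### 1.4 Main Result

> **Theorem 1 (Load of Stair-Climbing).** *On every normalized input, Stair-Climbing with $k=\lceil 2m^{3/8}\rceil$ keeps every load at most $\sqrt{2m}+O(m^{3/8})$.*

Together with the lower bound of [ABK94], which we reprove in Appendix C, this determines the competitive ratio up to lower-order terms.

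**Corollary 1 (Competitive Ratio).** *Online load balancing of temporary tasks with restricted assignment has a deterministic polynomial-time algorithm with competitive ratio $\sqrt{2n}+O(n^{3/8})$. The optimal ratio is $(1+o(1))\sqrt{2n}$, both for deterministic algorithms and for randomized algorithms against an oblivious adversary.*

**Corollary 2 (Orientation without Flips).** *Suppose a dynamic graph always has arboricity at most $\alpha$ and at most $M$ edges, where $M\ge\alpha\ge1$ are known. It can be oriented online, with no flips, with outdegree at most $\sqrt{2\alpha M}+O(\alpha^{5/8}M^{3/8})$. For forests on $n$ vertices, the optimal outdegree is $(1+o(1))\sqrt{2n}$.*

**Discussion of Results:**

- The algorithm needs no advance estimate of $\mathrm{OPT}$ and no bound on weights or durations.
- The upper bound holds against an offline schedule that migrates jobs freely. The lower bound uses only unit jobs with two eligible machines, and an offline schedule that never migrates. Thus weights, large eligible sets, and offline migration do not affect the leading term.
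- The improvement over Robin Hood is asymptotic. We have not optimized the constant in the error term, and the true order of that term remains open.

### 1.5 Related Work

For permanent jobs, Azar, Naor, and Rom [ANR95] showed that the greedy algorithm is $\Theta(\log n)$-competitive and that this order is optimal. For temporary jobs, greedy has ratio $\Theta(n^{2/3})$ [ABK94]. Ma and Plotkin [MP97] showed that an $\Omega(\sqrt n)$ lower bound already holds on inputs of polynomial length. See [Aza98, BE98] for surveys.

The closest work to ours is the Robin Hood algorithm [AKP+97]. It calls a machine rich when its load passes a single threshold. It prefers eligible machines that are not rich, and otherwise uses the one that became rich most recently. Its analysis goes back to the last time a machine became rich, and confines that machine's later jobs to a small set of machines. We use the same confinement principle. Our new ingredients are the promotion rules and an argument that applies the principle repeatedly, at lower and lower levels.

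Conjugate partitions are a classical tool in the theory of majorization [MOA11]. Deo-Campo Vuong [Deo26] uses the conjugate of the greedy load vector to characterize worst-case inputs for permanent unit resources. We also describe states through a conjugate, taken of the levels instead of the loads.

Other models of temporary tasks behave differently. Related machines without eligibility constraints admit a constant ratio [AKP+97], while unrelated machines force a nearly linear one [AAER03]. Allowing the online algorithm to reassign jobs gives logarithmic ratios [PW98, AAPW01]. Allowing flips similarly gives much smaller outdegrees [BF99].

## 2 Proof Overview and a Worked Example

We view the levels as an integer partition and study its conjugate.

**Definition 3 (Conjugate and Reach).** For $r\ge0$, let $N_r=|A_r|$, so that $(N_1,N_2,\dots)$ is the conjugate of the level vector. The **reach** of level $r$ is $g_r=r+N_r$.

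By (I1), the area of this partition is at most the total load:
$$\sum_{r\ge1}N_r=\sum_v h(v)\le m. \tag{1}$$
A single inequality $g_r\ge c$ exhibits an $r\times(c-r)$ rectangle inside the partition. Its area is at most $c^2/4$, so one such inequality can prove at best $c\le2\sqrt m$. This is the form of the Robin Hood bound. If instead $g_r\ge c$ holds for all $r$ in the same state, the partition contains a staircase of area about $c^2/2$. Then $c$ is at most about $\sqrt{2m}$.

The state in which a machine reaches a high level need not contain such a staircase, since most jobs may already have departed. We therefore look for the staircase in earlier states, extending it downward from the top.

**Definition 4 (Supported State).** For integers $z\ge0$ and $c$, a state is **$(z,c)$-supported** if
$$g_z\ge c\qquad\text{and}\qquad g_r\ge c-k\ \text{ for all } r\ge z.$$

Our first lemma says that a promotion can happen only when the levels beneath it have large reach.

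**Lemma 2 (Climbs Need Support).** *Suppose a climb starts at level $a$ and includes a promotion to level $r$ with margin $b\in\{0,k\}$. Then, in the state after the climb,*
$$g_a\ge g_r+b\qquad\text{and}\qquad g_\sigma\ge g_r+b-k\ \text{ for all } a\le\sigma\le r.$$

The second lemma is the main part of the proof.

**Lemma 3 (Descent).** *Let $d\ge1$ be an integer, and suppose $k+d\le z<c\le d^2$. If some state is $(z,c)$-supported, then some state is $(z',c-2d)$-supported for some $0\le z'\le z-k-d$.*

To prove Lemma 3, we go back in time for as long as a slightly weaker staircase remains present. If the staircase never extends downward during this period, Lemma 2 yields a set of fewer than $c$ machines that no outside machine can enter. Yet $d$ of these machines must each rise by more than $d$ levels during the period. Lemma 1(d) shows that the set is too small for this.

We apply Lemma 3 with $d=\Theta(m^{1/4})$. It takes $O(\sqrt m/k)$ applications to reach the bottom, so the total loss is $O(k+m^{3/4}/k)$. This explains the choice $k=\Theta(m^{3/8})$.

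### 2.1 Steps and Jumps: a Unit-Job Example

Take $k=2$. Suppose machines $u_1,\dots,u_5$ have load and level $2$, and all other machines are empty. Unit jobs now arrive with eligible sets $\{v,u_1\},\dots,\{v,u_5\}$, where $v$ is an empty machine. Each of them is placed on $v$.

After $i$ of these jobs, $x(v,A_1)=x(v,A_2)=0$ and $x(v,A_3)=i$. Thus $v$ stays at level $0$ through the first four arrivals, although its load exceeds that of every $u_i$. After the fifth arrival, it jumps to level $3$ and then steps to levels $4$ and $5$. The resulting state is as follows.

| level $r$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $x(v,A_r)$ | 0 | 0 | 5 | 5 | 5 |
| $N_r$ | 6 | 6 | 1 | 1 | 1 |
| $g_r$ | 7 | 8 | 4 | 5 | 6 |

For the last step, Lemma 2 promises $g_\sigma\ge g_5-k=4$ for all $\sigma\le5$. This is tight at $\sigma=3$.

The example shows why jumps are needed. Without them, many machines at level $2$ could push an arbitrarily large load onto $v$. The margin of a jump matters in Lemma 3, where it compensates exactly for the slack $k$ in Definition 4.

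## 3 The Staircase Bound: Formal Proofs

**Proof of Lemma 2.** Let $v$ be the climbing machine. A climb changes only the membership of $v$ in the sets $A_\sigma$, and Definition 1 ignores this membership. Hence each value $x(v,A_\sigma)$ is the same before, during, and after the climb.

Evaluate all sets in the state after the climb. For $a\le\sigma\le r$, the promotion rule and Lemma 1(b) give
$$r+b\le x(v,A_r)\le x(v,A_\sigma)+N_\sigma-N_r.$$
For $\sigma=a$, invariant (I2) in the state before the climb gives $x(v,A_a)<a+1$. Therefore $g_r+b<g_a+1$. For $\sigma>a$, invariant (I3) in that state gives $x(v,A_\sigma)<\sigma+k+1$. Therefore $g_r+b<g_\sigma+k+1$. Both claims follow because reaches and margins are integers. ∎

**Proof of Lemma 3.** Number the states $0,1,2,\dots$, and write $A_r(t)$, $N_r(t)$, and $g_r(t)$ for the values in state $t$. Let state $T$ be $(z,c)$-supported. Set
$$y=z-d,\qquad c'=c-2d,$$
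and note that $y-k\ge0$. Suppose for contradiction that
$$\text{no state is $(z',c')$-supported with } 0\le z'\le y-k. \tag{2}$$

*The time interval.* Define $\theta_y=c'-y$, and $\theta_r=c'-k-r$ for $r>y$. A state is $(y,c')$-supported exactly when $N_r\ge\theta_r$ for all $r\ge y$. Since state $T$ is $(z,c)$-supported,
$$N_{r+d}(T)\ge\theta_r+d\qquad\text{for all } r\ge y. \tag{3}$$
As $N_r\ge N_{r+d}$, state $T$ is also $(y,c')$-supported. Let $s$ be the smallest index such that all states $s,\dots,T$ are $(y,c')$-supported.

Fix $t\in[s,T]$. For $y-k\le r\le y$, we have $g_r(t)\ge g_y(t)-(y-r)\ge c'-k$. Hence
$$g_r(t)\ge c'-k\qquad\text{for all } r\ge y-k. \tag{4}$$
By (2) and (4), $g_{y-k}(t)<c'$. Define
$$\rho(t)=\min\{r\ge y-k: g_r(t)\ge c'\},\qquad X(t)=A_{\rho(t)}(t).$$
Then $y-k<\rho(t)\le y$, and so $\rho(t)\ge1$. By the minimality of $\rho(t)$,
$$|X(t)|\le N_{\rho(t)-1}(t)\le g_{\rho(t)-1}(t)<c'. \tag{5}$$

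*No machine enters $X$.* We claim that $X(t+1)\subseteq X(t)$ for $s\le t<T$. Write $\rho=\rho(t+1)$.

First suppose that the move from $t$ to $t+1$ adds no machine to $A_\rho$. Then $g_\rho(t)\ge g_\rho(t+1)\ge c'$, so $\rho(t)\le\rho$. It follows that $X(t+1)\subseteq A_\rho(t)\subseteq X(t)$.

Otherwise, the move is a climb that starts at a level $a<\rho$ and ends at level $\rho$ or higher. Consider its first promotion to a level $r\ge\rho$, and let $b$ be the margin of that promotion.

- If it is a step, then $r=\rho$, so $g_r(t+1)\ge c'$.
- If it is a jump, then $b=k$, and $g_r(t+1)\ge c'-k$ by (4).

In both cases $g_r(t+1)+b\ge c'$. Lemma 2 now gives
$$g_a(t+1)\ge c'\qquad\text{and}\qquad g_\sigma(t+1)\ge c'-k\ \text{ for } a\le\sigma\le r.$$
Inequality (4) covers the levels above $r$, so state $t+1$ is $(a,c')$-supported. Since $a<\rho$ and $g_a(t+1)\ge c'$, the minimality of $\rho$ forces $a<y-k$. This contradicts (2). The second case is therefore impossible, and the claim holds.

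*Many machines rise inside $X$.* Let $X=X(s)$. By the claim, $X\supseteq X(T)\supseteq A_z(T)$, and $|A_z(T)|\ge c-z\ge1$. Thus some machine has positive level in state $s$, which implies $s>0$.

State $s-1$ is not $(y,c')$-supported, so $N_r(s-1)<\theta_r$ for some $r\ge y$. A move changes $N_r$ by at most one, and hence $N_r(s)\le\theta_r$. By (3), the set
$$V=A_{r+d}(T)\setminus A_r(s)$$
has at least $d$ elements. Moreover, $V\subseteq A_y(T)\subseteq X(T)$, so $V\subseteq X(t)$ for every $t\in[s,T]$.

Fix $v\in V$. In state $s$, we have $h(v)<r$. We also have $A_{h(v)}(s)\subseteq X$, because $v\in X$. Lemma 1(b) and (I2) therefore give $x(v,X)<r$ in state $s$.

Now suppose that a job $j$ is placed on $v$ by the move from state $t$, where $s\le t<T$. Every machine in $E_j$ has level at least that of $v$, and $v\in X(t)$. Hence $E_j\subseteq X(t)\subseteq X$. By Lemma 1(c), the inequality $x(v,X)<r$ still holds in state $T$.

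In state $T$, invariant (I1) gives $\ell(v)\ge r+d$. Applying Lemma 1(a), Lemma 1(d), and (5), we obtain
$$d^2\le d\,|V|<\sum_{v\in V}\big(\ell(v)-x(v,X)\big)\le|X|<c'<d^2.$$
This contradiction shows that (2) is false. ∎

### 3.1 The Competitive Ratio

**Proof of Theorem 1.** Every load is at most $m$, so we may assume that $m$ exceeds a sufficiently large absolute constant. Let $H^*$ be the largest level in any state, and set
$$H=\min\{H^*,\lfloor3\sqrt m\rfloor\},\qquad d=\lceil2m^{1/4}\rceil.$$
Then $d\le k$ and $H+1\le4\sqrt m\le d^2$.

Some state has $A_H\ne\emptyset$. That state is $(H,H+1)$-supported, since $g_H\ge H+1$ and $g_r\ge r$ for every $r$. Starting from $(z,c)=(H,H+1)$, apply Lemma 3 for as long as $z\ge k+d$. Each application lowers $z$ by at least $k+d\ge2d$ and lowers $c$ by exactly $2d$. Hence the condition $z<c\le d^2$ is preserved.

After at most $H/k$ applications, we obtain a $(z,c)$-supported state with
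$$z<k+d\qquad\text{and}\qquad c\ge H+1-2dH/k.$$
Put $q=c-k-d$. In this state, $N_r\ge c-k-r\ge q-r$ for $r\ge z$, and $N_r\ge N_z\ge c-z>q$ for $r<z$. If $q\ge1$, then (1) gives
$$m\ge\sum_{r=1}^{q}(q-r)=\frac{q(q-1)}2.$$
In every case, $q\le\sqrt{2m}+1$. Using $d\le3m^{1/4}$, $2m^{3/8}\le k\le3m^{3/8}$, and $H\le3\sqrt m$, we conclude that
$$H\le\sqrt{2m}+k+d+\frac{2dH}{k}\le\sqrt{2m}+15m^{3/8}.$$
For large $m$, the right side is less than $\lfloor3\sqrt m\rfloor$. Therefore $H=H^*$.

It remains to pass from levels to loads. The set $A_{H^*+1}$ is always empty, so (I3) gives $x(v,\{v\})=x(v,\emptyset)<H^*+k+2$ for every machine $v$. Lemma 1(d) with $A=\{v\}$ yields
$$\ell(v)<H^*+k+3\le\sqrt{2m}+O(m^{3/8}).\qquad∎$$

**Proof of Corollary 1.** Let $\lambda$ be the largest value taken so far by
$$\max\Big\{\max_{j\text{ active}}w_j,\ \ \max_{\emptyset\ne S\subseteq[n]}\frac1{|S|}\sum_{j\text{ active}:\,E_j\subseteq S}w_j\Big\}.$$
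Both terms are lower bounds on the maximum load of any assignment of the active jobs. Hence $\lambda\le\mathrm{OPT}$, even if the offline schedule may migrate jobs. The second term is the optimal fractional maximum load, so it can be computed by linear programming.

Run Stair-Climbing with $m=n$ and sizes $p_j=w_j/\lambda$. When an arriving job increases $\lambda$, first reduce the older jobs to their new sizes, one at a time, and then present the new job. Sizes are at most $1$. Condition (H) holds after every arrival by the definition of $\lambda$, and reductions preserve it. The resulting input is therefore normalized.

By Theorem 1, every load, measured in the original weights, is at most $(\sqrt{2n}+O(n^{3/8}))\,\mathrm{OPT}$. Proposition 2 in Appendix C gives the matching lower bound. ∎

**Proof of Corollary 2.** Treat each edge as a job of size $1/\alpha$ that is eligible on its two endpoints. Orient it away from the endpoint that receives it. Every vertex set $S$ spans at most $\alpha|S|$ edges, so (H) holds. Apply Theorem 1 with $m=M/\alpha$ and multiply the resulting bound by $\alpha$. For forests, take $\alpha=1$ and $M=n$. The matching lower bound is again Proposition 2. ∎

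## References

- **[AAER03]** A. Armon, Y. Azar, L. Epstein, and O. Regev. Temporary tasks assignment resolved. *Algorithmica* 36, 2003.
- **[AAPW01]** B. Awerbuch, Y. Azar, S. Plotkin, and O. Waarts. Competitive routing of virtual circuits with unknown duration. *Journal of Computer and System Sciences* 62, 2001.
- **[ABK94]** Y. Azar, A. Z. Broder, and A. R. Karlin. On-line load balancing. *Theoretical Computer Science* 130, 1994. Preliminary version in FOCS 1992.
- **[AKP+97]** Y. Azar, B. Kalyanasundaram, S. Plotkin, K. R. Pruhs, and O. Waarts. On-line load balancing of temporary tasks. *Journal of Algorithms* 22, 1997. Preliminary version in WADS 1993.
- **[ANR95]** Y. Azar, J. Naor, and R. Rom. The competitiveness of on-line assignments. *Journal of Algorithms* 18, 1995.
- **[Aza98]** Y. Azar. On-line load balancing. In *Online Algorithms: The State of the Art*, LNCS 1442, Springer, 1998.
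- **[BE98]** A. Borodin and R. El-Yaniv. *Online Computation and Competitive Analysis*. Cambridge University Press, 1998.
- **[BF99]** G. S. Brodal and R. Fagerberg. Dynamic representations of sparse graphs. In WADS 1999.
- **[Deo26]** R. N. Deo-Campo Vuong. Optimal online equitable allocation with indivisible resources. arXiv preprint, June 2026.
- **[MOA11]** A. W. Marshall, I. Olkin, and B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*. Second edition, Springer, 2011.
- **[MP97]** Y. Ma and S. Plotkin. An improved lower bound for load balancing of tasks with unknown duration. *Information Processing Letters* 62, 1997.
- **[PW98]** S. Phillips and J. Westbrook. On-line load balancing and network flow. *Algorithmica* 21, 1998.

## Appendix A: Proof of the Exposure Properties

**Proof of Lemma 1.** Write $A'=A\cup\{v\}$ and $B'=B\cup\{v\}$.

(a) Every term in Definition 1 is nonnegative. Taking $S=A'$ gives the upper bound.

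(b) If $S$ attains the minimum for $A$, then $S\cup B'$ is feasible for $B$ and has no larger value. If $S$ attains the minimum for $B$, then it is feasible for $A$, and its value grows by $|B'\setminus A'|\le|B\setminus A|$.

(c) The minimized expression depends only on the jobs on $v$ and is nondecreasing in their sizes. A new job $j$ adds at most $p_j\le1$ for each $S$. If $E_j\subseteq A$, it adds nothing for any $S\supseteq A'$.

(d) By (H) and the max-flow min-cut theorem, the active jobs have a fractional assignment to eligible machines that gives each machine at most one unit. Fix such an assignment, a machine $u\in A$, and a set $S\supseteq A$.

Consider the jobs that the algorithm has placed on $u$. Those with $E_j\subseteq S$ send a total of at most $|S\setminus A|$ outside $A$. Each remaining job sends at most its size. Minimizing over $S$ shows that the jobs on $u$ send at most $x(u,A)$ outside $A$. They therefore send at least $\ell(u)-x(u,A)$ into $A$. Summing over $u\in A$ proves the claim, since $A$ receives at most $|A|$ in total. ∎

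## Appendix B: Proof of the Stair-Climbing Invariants

**Proof of Proposition 1.** A settled machine satisfies
$$x(v,A_{h(v)+1})<h(v)+1\qquad\text{and}\qquad x(v,A_r)<r+k\ \text{ for all } r>h(v). \tag{6}$$
By Lemma 1(b), it also satisfies (I2) and (I3). The invariants hold initially, and every machine is settled before each arrival or reduction. We check the three kinds of moves.

*Arrival.* Suppose job $j$ is placed on $v$. Levels do not change, so (I1) is preserved, and only the exposures of $v$ can change. Since $E_j\subseteq A_{h(v)}$, Lemma 1(c) preserves (I2). Every other exposure of $v$ grows by at most one, so (6) gives (I3).

*Reduction.* Suppose a job on $u$ is reduced. If no level changes, then (I1) holds and no exposure increases. Otherwise, $h(u)$ drops from some $r$ to $r-1$. The load of $u$ was at least $r$ and fell by at most one, so now $r-1\le\ell(u)<r$. By Lemma 1(a), all three invariants hold for $u$.

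The only set that changes is $A_r$, which loses $u$. For $v\ne u$, Lemma 1(b) and (6) give (I3). If $h(v)\ne r$, then (I2) is unaffected. If $h(v)=r$, then $x(v,A_r)\le x(v,A_{r+1})<r+1$, because $A_{r+1}$ is unchanged.

*Climb.* A promotion of $v$ to level $r$ requires $r\le x(v,A_r)\le\ell(v)\le n$. The climb therefore ends after at most $n$ promotions, with $v$ settled and (I1) preserved. The sets $A_r$ only grow, so the exposures of other machines do not increase. Those machines keep their invariants, and the settled ones remain settled.

It follows that each machine climbs at most once per operation. Testing whether a machine can be promoted takes at most $n$ exposure computations. Each is a minimum cut computation in the following network:

- the source is joined to each job $j$ on $v$ with capacity $p_j$;
- each such job is joined to its eligible machines outside $A\cup\{v\}$ with infinite capacity;
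- each of those machines is joined to the sink with capacity one.

The time per operation is therefore polynomial. ∎

## Appendix C: The Lower Bound

The deterministic bound of $\sqrt{2n}-O(1)$ is due to Azar, Broder, and Karlin [ABK94]. We include a proof on forests for completeness. A standard repetition argument extends it to randomized algorithms.

**Proposition 2 (Lower Bound).** *Let $n\ge2$. For every randomized online algorithm, there is an input with $\mathrm{OPT}=1$ on which its expected cost is at least $\sqrt{2n}-3/2$. Every job in this input has unit weight and two eligible machines, and the active jobs, viewed as edges, always form a forest.*

**Proof.** First consider a deterministic algorithm. Call the eligible machine that does not receive a job the *home* of that job. Let $f(q)=1+q(q+1)/2$. We show by induction that, on $f(q)$ unused machines, the adversary can leave exactly $q$ active jobs, all placed on the center of a star. Throughout the construction, the active jobs form a forest and have distinct homes.

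For $q=0$, any machine serves as the center. To pass from $q$ to $q+1$, build one star with $q$ jobs. It occupies $q+1$ machines, which leaves $f(q+1)-(q+1)=f(q)$ unused machines. Build a second star on those. Then release a job that is eligible on the two centers. Neither center is the home of an older active job, so homes remain distinct, and the graph remains a forest. Finally, remove the $q$ jobs on the center that did not receive the new job.

Placing every job on its home gives an offline schedule of cost $1$. Take the largest $q$ with $f(q)\le n$. Then $(q+1)(q+2)\ge2n$, so $q>\sqrt{2n}-3/2$.

For randomized algorithms, let $\mathcal F$ be the finite set of inputs that this adversary generates over all possible responses. End each such input with the departure of all remaining jobs. Concatenate $R$ independent, uniformly random members of $\mathcal F$. Every resulting input has $\mathrm{OPT}=1$.

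Fix the algorithm's random bits and any number of initial blocks. The algorithm then acts deterministically on the next block, so some member of $\mathcal F$ forces load $q$. Its expected cost is therefore at least
$$q\big(1-(1-1/|\mathcal F|)^R\big),$$
which exceeds $\sqrt{2n}-3/2$ for large $R$. By averaging, some fixed input has at least this expected cost. ∎
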